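\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cDD}{\overline{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deriv}{\mathrm{D}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[A sharp classification of wandering domains]{A sharp classification of wandering domains of meromorphic functions}
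\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferreira and Rempe sorted the wandering domains of meromorphic functions into six types according to their internal dynamics, and restricted the eventual connectivity of each type. We determine exactly which types occur together with which sequences of connectivities. In particular, we settle all the cases that they left open: eventual connectivity two occurs for contracting, semi-contracting and bimodal domains, and there are semi-contracting domains with no eventual connectivity. On the other hand, a contracting domain of eventual connectivity two is never essentially thick.

For finitely connected orbits with locally connected boundaries, we describe the possible dynamics up to conformal conjugacy. A sequence of holomorphic maps between circle domains occurs if and only if the singularities of each map lie on one boundary circle and have logarithmic capacity zero. Both results rest on a realisation theorem for wandering dynamics of infinite degree.
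\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon\Cx\to\Chat$ be a transcendental meromorphic function. Its \emph{Fatou set} $F(f)$ is the largest open set on which all iterates are defined and form a normal family, and its \emph{Julia set} is $J(f)=\Cx\setminus F(f)$. Given a component $U=U_0$ of $F(f)$, write $U_n$ for the component containing $f^n(U)$. When these are pairwise distinct, $U$ is a \emph{wandering domain} with \emph{orbit} $(U_n)_{n\geq0}$.

The topology of the orbit is recorded by the connectivities $c(U_n)\in\{1,2,\dots,\infty\}$. If this sequence is eventually constant, its final value is the \emph{eventual connectivity} of $U$. The internal dynamics is measured in the hyperbolic metric. For $z\in U$, let
\[ \lambda_n(z)=\|\Deriv f(f^n(z))\|_{U_n}^{U_{n+1}}\in[0,1] \]
be the norm of the derivative in the hyperbolic metrics of $U_n$ and $U_{n+1}$. Let $\delta_n(z)\in(0,\infty]$ be the injectivity radius of $U_n$ at $f^n(z)$, that is, half the length of the shortest non-contractible loop through this point. The first sequence was introduced by Benini \emph{et al.}~\cite{BEFRS22} for simply connected domains, and the second by Ferreira and Rempe~\cite{FR24}.

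We call $U$ \emph{contracting} if $\sum(1-\lambda_n(z))=\infty$, \emph{eventually isometric} if $\lambda_n(z)=1$ for all large $n$, and \emph{semi-contracting} otherwise. (In \cite{FR24} these terms carry the qualifier ``infinitesimally''.) The domain is \emph{essentially thin} if $\liminf\delta_n(z)=0$, and \emph{essentially thick} otherwise. None of this depends on $z$ \cite[Propositions~1.1 and~1.4]{FR24}.

\begin{defi}\label{def:types}
A wandering domain is of \emph{type}
\begin{itemize}
\item[(1a)] if it is contracting and essentially thick;
\item[(1b)] if it is contracting and essentially thin;
\item[(2)] if it is semi-contracting and essentially thick;
\item[(3)] if it is semi-contracting and essentially thin;
\item[(4)] if $f\colon U_n\to U_{n+1}$ is a conformal isomorphism for all large $n$;
\item[(5)] if it is eventually isometric and essentially thick, but not of type (4);
\item[(6)] if it is eventually isometric and essentially thin.
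\end{itemize}
\end{defi}

These are the six cases of \cite{FR24}, with the first split in two. It is shown there that the type governs the hyperbolic distances between orbits; for instance, types (3) and (6) are the \emph{bimodal} and \emph{trimodal} domains of \cite{Fer22}. The type also restricts the topology.

\begin{thmout}[{\cite[Theorem~1.5]{FR24}}]\label{thm:FR}
A wandering domain of type \textup{(1a)}, \textup{(1b)} or \textup{(2)} has eventual connectivity $1$, $2$ or $\infty$, or has none. A domain of any other type has an eventual connectivity. It is $2$ or $\infty$ for type \textup{(3)}, $\infty$ for type \textup{(5)}, and $2$ for type \textup{(6)}.
\end{thmout}

Many of these possibilities are known to occur, through the examples in \cite{BKL90,KS08,RS08,BEFRS22,Fer24,FR24}. Orbits without eventual connectivity were found by Ferreira~\cite{Fer22} and by Huang, Wu and Zheng~\cite{HWZ22}, with connectivity sequences of period four and two. Moru\'s obtained such orbits of types (1a) and (1b), as reported in \cite[Section~7]{FR24}. That section leaves four cases open: eventual connectivity $2$ in each of the cases (1), (2) and (3), and no eventual connectivity in case (2).

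Our main theorem settles these cases. It also decides what happens for the whole sequence of connectivities, and not only for its final value.

\begin{thm}\label{thm:main}
Let $\tau$ be one of the seven types, and let $(c_n)_{n\geq0}$ be a sequence in $\{1,2,\dots,\infty\}$. Some transcendental meromorphic function has a wandering domain of type $\tau$ with $c(U_n)=c_n$ for all $n\geq 0$ if and only if both of the following hold.
\begin{enumerate}[(i)]
\item\label{item:RH} Whenever $c_n<\infty$ and $c_{n+1}\geq3$, there is an integer $d\geq1$ with
\[ d(c_{n+1}-2)+2\leq c_n\leq d\,c_{n+1}. \]
\item\label{item:table} The eventual value of $(c_n)$, or ``none'' if the sequence is not eventually constant, is listed under $\tau$ in the following table.
\end{enumerate}
\[
\begin{array}{c|c|c|c|c|c|c}
\textup{(1a)}&\textup{(1b)}&\textup{(2)}&\textup{(3)}&\textup{(4)}&\textup{(5)}&\textup{(6)}\\ \hline
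1,\infty,\textup{none}&2,\infty,\textup{none}&1,2,\infty,\textup{none}&2,\infty&1,2,3,\dots,\infty&\infty&2
\end{array}
\]
\end{thm}

The necessity of \ref{item:RH} is due to Bolsch~\cite{Bol99}. The restriction in \ref{item:table} that goes beyond Theorem~\ref{thm:FR} and the definitions is that type (1a) excludes eventual connectivity $2$. The main content of the theorem is that there are no further obstructions.

\subsection*{Conformal conjugacy classes}
One may ask for much more than the type: which sequences of maps can $f$ induce along an orbit? A sequence of holomorphic maps $g_n\colon V_n\to V_{n+1}$ is \emph{realised} by an orbit $(U_n)$ of wandering domains of $f$ if there are conformal isomorphisms $\phi_n\colon V_n\to U_n$ with $f\circ\phi_n=\phi_{n+1}\circ g_n$ for all $n\geq0$.

By a \emph{circle domain} we mean the unit disc $\DD$ with finitely many disjoint closed round discs of positive radius, contained in $\DD$, removed. By Koebe's theorem, every finitely connected Fatou component is isomorphic to one. Let $g\colon V\to V'$ be a holomorphic map between circle domains. A point $\zeta\in\partial V$ is \emph{regular} if $g$ has a holomorphic extension near $\zeta$ that takes $\partial V$ into $\partial V'$. The other points of $\partial V$ form the compact \emph{singular set} $\Sing(g)$.

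\begin{thm}\label{thm:conj}
Let $g_n\colon V_n\to V_{n+1}$, $n\geq0$, be holomorphic maps between circle domains. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{item:realised} The sequence is realised by wandering domains of a transcendental meromorphic function whose boundaries in $\Chat$ are locally connected.
\item\label{item:polar} Each set $\Sing(g_n)$ has logarithmic capacity zero and is contained in a single boundary circle of $V_n$.
\end{enumerate}
\end{thm}

In particular, every sequence of inner functions whose singular sets have capacity zero is realised by simply connected wandering domains. The related question of which inner functions arise from Fatou components of entire functions is studied in \cite{ERS20}. Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:conj} does not cover all orbits. For infinitely connected domains, or boundaries that are not locally connected, we have only the following sufficient condition.

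\begin{thm}\label{thm:real}
For $n\geq0$, let $V_n\subset\DD$ be a domain with $V_n=\intr\overline{V_n}$, and let $E_n\subset\partial V_n\cap\partial\DD$ be a compact, possibly empty, set of logarithmic capacity zero. Let $g_n$ be holomorphic near $\overline{V_n}\setminus E_n$, with no critical points on $\partial V_n\setminus E_n$, and suppose that
\[ g_n(V_n)\subset V_{n+1}\quad\text{and}\quad g_n(\partial V_n\setminus E_n)\subset\partial V_{n+1}. \]
Then $(g_n)$ is realised by wandering domains $U_n\to\infty$ of a transcendental meromorphic function. Moreover, each $\phi_n$ extends to a continuous map $\overline{V_n}\to\Chat$ with $\phi_n^{-1}(\infty)=E_n$.
\end{thm}

When all $E_n$ are empty, this follows from a theorem of Evdoridou, Mart\'i-Pete and Rempe \cite[Theorem~1.1]{EMR26}, which realises holomorphic dynamics on arbitrary escaping sequences of compact sets up to a smooth conjugacy. Their theorem produces bounded domains and maps of finite degree, whereas each of the four open cases needs infinite degree at infinitely many steps. Unbounded wandering domains of prescribed shape were constructed by U\v{c}akar~\cite{Uca26}; in those examples the dynamics is univalent after at most one step.

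\subsection*{Ideas of the proofs}
We construct the function in Theorem~\ref{thm:real} on an increasing sequence of discs, keeping an exact conjugacy with the model at each stage. There are two difficulties. First, a rational approximation follows the model only on a bounded part of an unbounded domain. We correct it in a thin collar around that part. Orbits entering the collar soon leave the disc, so Shishikura's surgery principle~\cite{Shi87} applies, and the resulting change of variable is conformal near the whole model.

Second, $E_{n+1}$ is sent to $\infty$, so $g_n^{-1}(E_{n+1})$ has to consist of poles, although it may contain Cantor sets. We pinch compact parts of this set to finitely many points. Capacity zero allows us to do so with arbitrarily small distortion.

Our use of Runge's theorem with a change of variable follows \cite{EMR26}. The device that forces boundaries into the Julia set is adapted from \cite{BT21,MRW22}. The doubly connected examples come from maps between annuli that send parts of one boundary circle to different boundary circles.

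\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains background material, and Section~\ref{sec:polar} two lemmas on sets of capacity zero. Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}. In Section~\ref{sec:finite} we prove Theorem~\ref{thm:conj} and the necessity in Theorem~\ref{thm:main}. The examples that establish sufficiency are in Section~\ref{sec:ex}.

\subsection*{Basic notation}
We write $D(z,r)$ for a Euclidean disc, $\dist^\#$ for spherical distance, and $A_M=\{z\colon e^{-M}<|z|<1\}$. Hyperbolic metrics have curvature $-1$. Conformal maps are injective and may take the value $\infty$. A \emph{fibre} of a map is a non-empty preimage of a point. A statement holds \emph{near} a set if it holds on a neighbourhood of that set. A sequence of sets \emph{tends to $\infty$} if each bounded set meets only finitely many of them.

\section{Preliminaries}\label{sec:prelim}

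\subsection*{Connectivity}
We use the following result of Bolsch~\cite{Bol99}.

\begin{thm}[Connectivity of preimages]\label{thm:bolsch}
Let $f$ be a transcendental meromorphic function, $H$ a domain and $G$ a component of $f^{-1}(H)$. If $c(G)<\infty$ and $c(H)\geq3$, then $f\colon G\to H$ is proper of some degree $d$, and $c(G)-2=d(c(H)-2)+v$ with $0\leq v\leq 2d-2$.
\end{thm}

\subsection*{Sets of capacity zero}
A compact set $E$ of capacity zero has zero length and is removable for bounded holomorphic functions. If $E\neq\emptyset$, then Evans's theorem \cite[Section~5.5]{Ran95} provides a probability measure $\nu$ on $E$ such that
\begin{equation}\label{eqn:evans}
u(z)=\int\log\frac1{|z-\zeta|}\,d\nu(\zeta)\to+\infty\quad\text{as }z\to E.
\end{equation}
Beurling's theorem \cite[Theorem~9.19]{Pom92} states that a conformal map $\DD\to\Cx$ has finite radial limits outside a set of capacity zero.

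\subsection*{Approximation}
Meromorphic germs given at the points of a compact set, and locally represented by the same function, come from a single function near that set. We use this standard fact freely. The next lemma is a version of \cite[Lemma~3.1]{EMR26} that allows poles.

\begin{lemma}[Runge's theorem with a change of variable]\label{lem:runge}
Let $h$ be open and meromorphic near a compact set $Q\subset\Cx$. Then there are a neighbourhood $O$ of $Q$, rational maps $R_k$ and holomorphic maps $\sigma_k\colon O\to\Cx$ such that $R_k\circ\sigma_k=h$ on $O$, and $\sigma_k\to\id$ and $\dist^\#(R_k,h)\to0$ uniformly on $O$.
\end{lemma}
\begin{proof}
Let $Q'$ be a small compact neighbourhood of $Q$. Runge's theorem with interpolation \cite[Theorem~2.1]{EMR26} gives $R_k$ such that $R_k-h$ is holomorphic near $Q'$, tends to $0$ uniformly on $Q'$, and vanishes at each zero of $h'$ in $Q'$ to order at least the local degree of $h$.

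Near $c\in Q$, write $h-h(c)=w^d$ with $w$ conformal. On a fixed disc about $c$ and for large $k$, we then have $R_k-h(c)=w_k^d$ with $w_k\to w$. At a pole, the same holds for $1/h$ and $1/R_k$. Set $\sigma_k=w_k^{-1}\circ w$ on a smaller disc, and cover $Q$ by finitely many such discs. Near a non-critical point, $R_k\circ\sigma=h$ has only one solution close to the identity. So for large $k$ the local definitions agree on overlaps.
\end{proof}

\subsection*{Quasiconformal surgery}
A compactly supported Beltrami coefficient $\mu$ has a unique \emph{principal solution}: a quasiconformal homeomorphism $\theta$ of $\Chat$ with coefficient $\mu$ and $\theta(z)=z+O(1/z)$ at $\infty$. If $\mu$ is supported in $D(0,r)$, then $\theta(D(0,r))\subset D(0,2r)$. For fixed $r$, we have $\theta\to\id$ uniformly on $\Cx$ as $\|\mu\|_\infty\to0$. See \cite[Chapters~2 and~5]{AIM09}. We need the surgery principle of \cite{Shi87} in the following form, where $\mathcal K$ denotes maximal dilatation.

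\begin{lemma}[Surgery up to the first exit]\label{lem:exit}
Let $G$ be a bounded domain and $h\colon G\to\Chat$ a non-constant quasiregular map. Suppose that $h$ is meromorphic outside a closed set $W$, and that each point of $W\cap G$ leaves $G$ within $m$ iterations. Then every Beltrami coefficient $\mu_0$ on $\Cx\setminus G$ with bounded support has an extension $\mu$ to $\Cx$ with
\[ h^*\mu=\mu\ \text{ on }G\qquad\text{and}\qquad \mathcal K(\mu)\leq\mathcal K(h)^m\,\mathcal K(\mu_0). \]
If $\theta$ is its principal solution, then $\theta\circ h\circ\theta^{-1}$ is meromorphic on $\theta(G)$.
\end{lemma}
\begin{proof}
Put $\mu=(h^j)^*\mu_0$ at points that first leave $G$ at time $j$, and $\mu=0$ at points that never leave. Orbits of the first kind visit $W$ at most $m$ times before leaving. Orbits of the second kind never visit $W$. This gives the displayed properties, and the last claim follows from Weyl's lemma.
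\end{proof}

\section{Exposing and pinching sets of capacity zero}\label{sec:polar}

Let $E\subset\partial\DD$ be a compact set of capacity zero. An \emph{exposing map} for $E$ is a continuous map $\Lambda\colon\cDD\to\Chat$ with $\Lambda^{-1}(\infty)=E$ that is injective on $\cDD\setminus E$ and extends conformally near each point of $\cDD\setminus E$.

\begin{lemma}[Exposing]\label{lem:expose}
For every open sector $\Sigma\subset\Cx$, there is an exposing map for $E$ with $\Lambda(\cDD\setminus E)\subset\Sigma$.
\end{lemma}
\begin{proof}
If $E=\emptyset$, take an affine map. Otherwise, with $\nu$ and $u$ as in \eqref{eqn:evans}, let
\[ \Lambda_0(z)=-\int\zeta\log(1-\bar\zeta z)\,d\nu(\zeta),\qquad\text{so that}\qquad \Lambda_0'(z)=\int\frac{d\nu(\zeta)}{1-\bar\zeta z}. \]
This function is holomorphic near the convex set $\cDD\setminus E$, on which $\operatorname{Re}\Lambda_0'\geq1/2$. Hence it is injective there. Since $(\zeta-z)\log(1-\bar\zeta z)$ and $\arg(1-\bar\zeta z)$ are bounded, $\Lambda_0(z)=z\,u(z)+O(1)$. So $\Lambda_0$ is an exposing map, and $\Lambda_0/|\Lambda_0|$ accumulates only on $E$ as $\Lambda_0\to\infty$. As $E\neq\partial\DD$, the image omits a closed ray. Compose $\Lambda_0$ with a conformal map from the complement of this ray onto $\Sigma$ that fixes $\infty$.
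\end{proof}

Since $E$ is nowhere dense in $\partial\DD$, it can be covered by finitely many arbitrarily small open discs that are orthogonal to $\partial\DD$, meet $E$ and have disjoint closures. The next lemma says that, after an arbitrarily small distortion that identifies points of $E$ in finitely many groups, $\Lambda$ becomes locally conformal even at $E$.

\begin{lemma}[Pinching]\label{lem:pinch}
Let $\Lambda$ be an exposing map for $E$, let $\Delta$ be an open round disc with $\partial\Delta\cap E=\emptyset$, and let $\eps>0$. Then there are a continuous map $\psi\colon\cDD\cap\Delta\to\Delta$ and a $(1+\eps)$-quasiconformal map $\eta\colon\Cx\to\Cx$ with the following properties.
\begin{enumerate}[(a)]
\item Outside a compact subset of $\Delta$, $\psi$ is the identity and $\eta$ is conformal.
\item The set $\psi(E\cap\Delta)$ is finite, and each point outside $E$ is alone in its $\psi$-fibre.
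\item For each fibre $\psi^{-1}(p)$, there is a conformal germ $\kappa$ at $\eta(p)$ such that $\kappa\circ\eta\circ\psi=\Lambda$ on a neighbourhood of $\psi^{-1}(p)$ in $\cDD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $E'=E\cap\Delta$ as above by discs $\Delta_i\Subset\Delta$ of diameter less than a small number $t$. Let $\gamma_i=\partial\Delta_i\cap\cDD$; this arc is disjoint from $E$. By compactness, $\gamma_i$ has a neighbourhood $N_i$ to which $\Lambda$ extends holomorphically, in such a way that $\Lambda$ is injective on $N_i\cup(\cDD\setminus E)$.

Choose a smooth Jordan domain $L_i\Subset N_i$, disjoint from $\Delta_i$, whose boundary contains a neighbourhood of $\gamma_i$ in $\partial\Delta_i$. Then
\[ \Delta_i'=\Chat\setminus\Lambda(\overline{L_i}) \]
is a smooth Jordan domain, and it contains $\Lambda(\cDD\cap\Delta_i)$ by injectivity. Near $\gamma_i$, the map $\Lambda$ takes $\partial\Delta_i$ into $\partial\Delta_i'$ and $\Delta_i$ into $\Delta_i'$. Hence there is an orientation-preserving diffeomorphism $\tau_i\colon\overline{\Delta_i}\to\overline{\Delta_i'}$ that agrees with $\Lambda$ near $\gamma_i$.

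Let $\theta$ be the principal solution whose coefficient is that of $\tau_i$ on each $\Delta_i$, and zero elsewhere. Define a continuous map on $\cDD\cap\Delta$ by
\[ \psi_0=\theta\circ\tau_i^{-1}\circ\Lambda\ \text{ on }\cDD\cap\Delta_i,\qquad \psi_0=\theta\ \text{ elsewhere}. \]
Its fibres are the sets $E\cap\Delta_i$ and single points. Near a fibre in $\Delta_i$, we have $\Lambda=\kappa\circ\psi_0$ with the conformal map $\kappa=\tau_i\circ\theta^{-1}$. Near any other point, $\theta$ is conformal and $\psi_0=\theta$, so we may take $\kappa=\Lambda\circ\theta^{-1}$.

We have no bound on the dilatation of $\theta$. However, as $t\to0$, the maps $\theta$ are locally uniformly bounded on $\Cx$ and conformal outside the $t$-neighbourhood of $E'$. Every locally uniform limit on $\Cx\setminus E'$ extends across the removable set $E'$ to an entire function of the form $z+O(1/z)$, which is the identity. So $\theta-\id$ and its derivative tend to zero uniformly outside every neighbourhood of $E'$.

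Fix a smooth function $\rho$, independent of $t$, that vanishes near $E'$ and equals $1$ outside a compact subset of $\Delta$. For small $t$, the map $\eta=\id+\rho\cdot(\theta-\id)$ is $C^1$-close to the identity on $\Cx$, and hence a $(1+\eps)$-quasiconformal diffeomorphism. The homeomorphism $\eta^{-1}\circ\theta$ is the identity outside a compact subset of $\Delta$, so it preserves $\Delta$. Thus $\psi=\eta^{-1}\circ\psi_0$ is as required.
\end{proof}

\section{Realising dynamics of infinite degree: The proof of Theorem~\ref{thm:real}}\label{sec:real}

We begin with the approximation step. Its point is that the conjugacy is conformal near the whole of a possibly unbounded set, and near $\infty$.

\begin{lemma}[Extension up to conjugacy]\label{lem:extend}
Let $X_n\to\infty$ be pairwise disjoint closed subsets of $\Cx$ with union $X$. Let $G$ be a bounded domain and $C\subset G$ compact. Suppose that $h$ is open and meromorphic near $C\cup(X\cap\overline G)$, and that $h(X_n\cap\overline G)\subset X_{n+1}\cup\{\infty\}$ for all $n$.

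Then, for every $\eps>0$, there are a quasiconformal homeomorphism $\theta$ of $\Chat$, conformal near $X\cup\{\infty\}$ and with $|\theta-\id|<\eps$ on $\Cx$, and a non-constant meromorphic function $f$ on $\theta(G)\supset C$, such that
\[ f\circ\theta=\theta\circ h\ \text{ on }X\cap G\qquad\text{and}\qquad\dist^\#(f,h)<\eps\ \text{ on }C. \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:runge} to $Q=C\cup(X\cap\overline G)$. Choose $m$ with $X_n\cap\overline G=\emptyset$ for $n\geq m$, and set $W_m=\emptyset$. For $n=m-1,\dots,0$ in turn, choose a compact neighbourhood $W_n\subset O$ of $X_n\cap\overline G$ with
\begin{equation}\label{eqn:W}
h(W_n)\subset\intr W_{n+1}\cup(\Chat\setminus\overline G).
\end{equation}
Let $\rho$ be a smooth function supported in $W=\bigcup W_n$ and equal to $1$ near $X\cap\overline G$. Define
\[ h_k=R_k\circ\bigl(\id+\rho\cdot(\sigma_k-\id)\bigr). \]
For large $k$, this map is quasiregular, meromorphic outside $W$, and equal to $h$ near $X\cap\overline G$. Moreover, $\mathcal K(h_k)\to1$ and $h_k\to h$ locally uniformly on $O$. In particular, \eqref{eqn:W} holds for $h_k$ when $k$ is large, so points of $W\cap G$ leave $G$ within $m$ iterations.

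Lemma~\ref{lem:exit}, with $\mu_0=0$, gives coefficients $\mu_k$ whose principal solutions $\theta_k$ tend to the identity. The functions $f_k=\theta_k\circ h_k\circ\theta_k^{-1}$ are meromorphic on $\theta_k(G)$ and converge to $h$ on $C$.

It remains to see that $\mu_k$ vanishes near each $x\in X\cup\{\infty\}$. This is clear if $x\notin\overline G$. If $x\in X_n\cap\overline G$, then by downward induction on $n$ we may assume that $\mu_k$ vanishes near $h(x)$. Near $x$, the map $h_k=h$ is meromorphic. So $\mu_k$ vanishes at nearby points of $G$ by invariance, and at the other nearby points by definition.
\end{proof}

\subsection*{Partial realisations}
Now let $V_n$, $E_n$ and $g_n$ be as in Theorem~\ref{thm:real}. We regard the sets $K_n=\overline{V_n}$ as lying in different copies of the plane. Let $K$, $V$ and $E$ be the disjoint unions of the $K_n$, $V_n$ and $E_n$, and let $g\colon K\setminus E\to K$ be given by the $g_n$. An identity between maps on $K$ holds near a set if it holds on a relative neighbourhood in $K$.

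Choose pairwise disjoint sectors $\Sigma_n\subset\{|z|>n+1\}$, and exposing maps $\Lambda_n$ for $E_n$ with values in $\Sigma_n\cup\{\infty\}$. Dilating about the vertex of $\Sigma_n$, we can assume that $\Lambda_n(V_n)$ has diameter greater than $2$. Together these maps define $\Lambda\colon K\to\Chat$.

The sets $E^j=g^{-j}(E)$, $j\geq0$, are pairwise disjoint, since $g$ is not defined on $E$. They lie in $\partial V$. Hence $g^j$ is conformal near each point of $E^j$, and $E^j$ has zero length. Fix a countable dense set $Z_0\subset\partial V$ with $g(Z_0\setminus E)\subset Z_0$. As $\partial V$ has positive length, we can assume that $Z_0\not\subset\bigcup_jE^j$. Put $Z=Z_0\cup\bigcup_jE^j$. For a map $\phi\colon K\to\Chat$ and a disc $D$, let
\[ S(\phi,D)=\bigcup_{j\geq0}\{z\in E^j\colon\phi(g^i(z))\in D\text{ for }0\leq i<j\}\supset E. \]

\begin{defi}[Partial realisations]
A \emph{partial realisation} $(\phi,D,f)$ consists of a continuous map $\phi\colon K\to\Chat$, an open disc $D$ centred at $0$, and a non-constant meromorphic function $f$ near $\overline D$, such that the following hold with $S=S(\phi,D)$.
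\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $\phi^{-1}(\infty)=E$, and the sets $X_n=\phi(K_n\setminus E_n)$ are pairwise disjoint and tend to $\infty$.
\item\label{R2} Each $z\in K\setminus S$ is alone in its fibre, and $\phi$ extends conformally to a planar neighbourhood of $z$.
\item\label{R3} The set $\phi(S)$ is finite. For each $p\in\phi(S)$, there are $j\geq0$ and a conformal germ $\kappa_p$ at $p$ such that $\phi^{-1}(p)\subset E^j$ and $\kappa_p\circ\phi=\Lambda\circ g^j$ near $\phi^{-1}(p)$.
\item\label{R4} We have $\phi(Z)\cap\partial D=\emptyset$, and $f\circ\phi=\phi\circ g$ on $\phi^{-1}(\overline D)$.
\end{enumerate}
\end{defi}

For example, $(\Lambda,\DD,\id)$ is a partial realisation. Write $X=\bigcup X_n$. By \ref{R1}, the map $\phi\colon K\setminus E\to\Cx$ is proper. So $X$ and the $X_n$ are closed, and every neighbourhood of the fibre over $x\in X$ contains the preimage of a neighbourhood of $x$. By \ref{R2} and \ref{R3}, $X$ has no isolated points and $\phi(Z)$ has zero length. In particular, almost every circle centred at $0$ avoids $\phi(Z)$.

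\begin{prop}[Enlarging the disc]\label{prop:step}
Let $(\phi,D,f)$ be a partial realisation, and let $C\subset\Cx$ be a compact set such that $C\setminus D$ is disjoint from $X\cup\overline D$. Extend $f|_{\overline D}$ by any open meromorphic function near $C\setminus D$. Then, for all $r,\eps>0$, there is a partial realisation $(\phi^*,D^*,f^*)$ with $D^*\supset C\cup\overline{D(0,r)}$ and
\[ |\phi^*-\phi|<\eps\ \text{ on }K\setminus E,\qquad\dist^\#(f^*,f)<\eps\ \text{ on }C. \]
\end{prop}
\begin{proof}
\emph{Step 1: The points to be pinched.} Choose a disc $D'\supset\overline D\cup C\cup\overline{D(0,r)}$, centred at $0$, whose boundary avoids $\phi(Z)$. Choose $m$ with $X_n\cap\overline{D'}=\emptyset$ for $n\geq m$. Put
\[ S'=S(\phi,D')\qquad\text{and}\qquad T=S'\setminus S. \]
The set $T\cap E^j\cap K_n$ is empty unless $j\geq1$ and $n+j\leq m$. Replacing the discs by their closures does not change $S$ or $S'$, and $\phi^{-1}(\overline{D'})$ is a compact subset of $K\setminus E$. Hence, for $j\geq1$, the sets $S\cap E^j$ and $S'\cap E^j$ are compact and relatively open in $E^j$. So is their difference $T\cap E^j$. From the definitions,
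\begin{align}
z\in S'&\iff g(z)\in S' &&\text{if }\phi(z)\in\overline{D'},\label{eqn:Sinv}\\
z\in T&\iff g(z)\in T &&\text{if }\phi(z)\in\overline D.\label{eqn:Tinv}
\end{align}

By \ref{R2}, $\phi$ extends conformally near $T$. Setting $\chi=g^j\circ\phi^{-1}$ near $\phi(T\cap E^j)$, we obtain a locally conformal map $\chi$ near $\phi(T)$. Choose an open neighbourhood $N$ of $\phi(T)$ with $\overline N\subset D'\setminus(\partial D\cup\phi(S))$, so small that $\chi$ is defined near $\overline N$, each component of $N$ meets only one $X_n$, and over each component $\chi\circ\phi=g^j$ for a single $j$. Since $T\cap E^j$ is open in $E^j$, we can also arrange that
\begin{equation}\label{eqn:N}
\chi(X\cap\overline N)\subset K\qquad\text{and}\qquad X\cap\overline N\cap\chi^{-1}(E)=\phi(T).
\end{equation}
By \ref{R4}, \eqref{eqn:Tinv} and the identity theorem, $\chi\circ f=\chi$ near $\phi(T)\cap D$.

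\smallskip
\emph{Step 2: Blocks.} Let $t>0$ be small. Cover $E_0\cup\dots\cup E_m$ by finitely many disjoint open round discs $\Delta$ of diameter less than $t$, each meeting $E$. A \emph{block} is a component of some $N\cap\chi^{-1}(\Delta)$ that meets $X$. (If $T=\emptyset$, take $N=\emptyset$; then there are no blocks.)

By \eqref{eqn:N} and compactness, the points of $X$ lying in blocks approach $\phi(T)$ uniformly as $t\to0$. There is $s>0$ such that $\chi$ is injective on $D(x,s)\subset N$ for all $x$ near $\phi(T)$, and $|\chi'|$ is bounded above and below on $N$. So, for small $t$, there are finitely many blocks, they have diameter $O(t)$, and $\chi$ maps each conformally onto its disc $\Delta$. We claim that, for small $t$:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $f$ maps each block $B\subset D$ conformally onto a block, and $\chi\circ f=\chi$ on $B$;
\item\label{B2} if $x\in X\cap\overline D$ and $f(x)$ lies in a block, then $x$ lies in a block.
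\end{enumerate}
A block $B\subset D$ is close to $\phi(T)\cap D$, where $\chi\circ f=\chi$. So $f(B)$ is a connected subset of $N$ that meets $X$ and is mapped onto $\Delta$ by $\chi$. This proves \ref{B1}. By \eqref{eqn:Tinv} and \ref{R2}, the points of $X\cap\overline D$ that $f$ maps into $\phi(T)$ are those of $\phi(T)\cap D$. By compactness, a point $x$ as in \ref{B2} is close to this set. Thus $x\in N$ and $\chi(x)=\chi(f(x))$, which proves \ref{B2}.

\smallskip
\emph{Step 3: Pinching.} For each disc $\Delta$, apply Lemma~\ref{lem:pinch} to the exposing map of the corresponding copy of $\cDD$, with $t$ in place of $\eps$. Call the resulting maps $\psi_\Delta$ and $\eta_\Delta$. Define a continuous map $\Psi$ on $X\cup\{\infty\}$ by
\[ \Psi=(\chi|_B)^{-1}\circ\psi_\Delta\circ\chi\quad\text{on }X\cap B,\text{ for each block $B$ with }\chi(B)=\Delta, \]
and by $\Psi=\id$ elsewhere. By \ref{B1} and \ref{B2}, $f\circ\Psi=\Psi\circ f$ on $X\cap\overline D$.

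On each block outside $D$, let $\mu_0$ be the Beltrami coefficient of $\eta_\Delta\circ\chi$. Let $\mu_0=0$ on the rest of $\Cx\setminus D$. Apply Lemma~\ref{lem:exit} to $f|_D$, with $W=\emptyset$, to obtain $\mu$ and a $(1+t)$-quasiconformal principal solution $\theta$.

By \ref{B1} and downward induction on the index $n$ of the set $X_n$ that a block meets, $\mu$ is the coefficient of $\eta_\Delta\circ\chi$ on \emph{every} block. Moreover, $\mu$ vanishes near each point of $X\cup\{\infty\}$ that lies in no block. This is clear outside $\overline D$, and on $X\cap\overline D$ it follows from \ref{B2} by the induction used in Lemma~\ref{lem:extend}. Set
\[ \phi_1=\theta\circ\Psi\circ\phi\qquad\text{and}\qquad f_1=\theta\circ f\circ\theta^{-1}. \]
Then $f_1$ is meromorphic on $\theta(D)$, and
\begin{equation}\label{eqn:f1}
f_1\circ\phi_1=\phi_1\circ g\quad\text{on }\phi_1^{-1}(\theta(D))=\phi^{-1}(D).
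\end{equation}
Also $\phi_1^{-1}(\theta(D'))=\phi^{-1}(D')$, and likewise for $\overline{D'}$. As $t\to0$, we have $\phi_1-\phi\to0$ uniformly on $K\setminus E$, and $f_1\to f$ uniformly on the compact set $C\cap D$, in the spherical metric.

The map $\phi_1$ satisfies \ref{R1}, because $\Psi(X\cap B)\subset B$ and each block meets only one $X_n$. We check that it satisfies \ref{R2} and \ref{R3} with $S'$ in place of $S$. If $\phi(z)$ lies in no block, then $z\notin T$, the fibre of $z$ is unchanged, and near this fibre $\phi_1$ is $\phi$ followed by a conformal map. Over a block $B$, the map $g^j=\chi\circ\phi$ is injective and locally conformal, and
\[ \phi_1=\beta\circ\eta_\Delta\circ\psi_\Delta\circ g^j,\qquad\text{where }\beta=\theta\circ(\eta_\Delta\circ\chi|_B)^{-1}\text{ is conformal}. \]
By \eqref{eqn:N}, a point $z\in\phi^{-1}(B)$ lies in $S'$ exactly when $g^j(z)\in E$. Both properties now follow from Lemma~\ref{lem:pinch}. From here on, $\kappa_p$ denotes the germs in \ref{R3} for $\phi_1$.

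\smallskip
\emph{Step 4: The pinched model is meromorphic.} We first show that, for small $t$, the map $g$ takes each fibre $F\subset S'\setminus E$ of $\phi_1$ into a single fibre. For $F\subset S$ this follows from \eqref{eqn:f1}. Otherwise $F\subset T$, and $\phi(F)$ lies in a block, over a disc $\Delta$ say. The map $\phi\circ g\circ\phi^{-1}$ is uniformly continuous on $\phi(T)$. It takes values in the compact set $\phi(S)\cup\phi(T)\subset\Chat$, in which the finitely many points of $\phi(S)$ are isolated. So $\phi(g(F))$ is either a single point, or a subset of $\phi(T)$ of diameter less than $s$. In the second case, $\chi\circ\phi\circ g=\chi\circ\phi$ on $F$. By the choice of $s$, the set $\phi(g(F))$ then lies in one block over $\Delta$, and $\psi_\Delta\circ\chi$ is constant on it. In both cases $\phi_1$ is constant on $g(F)$.

Put $G=\theta(D')$ and $X'=\phi_1(K\setminus E)$, and let $x=\phi_1(z)\in X'\cap\overline G$. We claim that there is a non-constant meromorphic germ $h_x$ at $x$ with
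\begin{equation}\label{eqn:germ}
h_x\circ\phi_1=\phi_1\circ g\quad\text{near }\phi_1^{-1}(x).
\end{equation}
If $z\notin S'$, then $g(z)\notin S'$ by \eqref{eqn:Sinv}, and by \ref{R2} we can take $h_x=\phi_1\circ g\circ\phi_1^{-1}$. If $z\in S'\cap E^j$, then $g$ maps the fibre over $x$ into the fibre over $q=\phi_1(g(z))$, which lies in $S'\cap E^{j-1}$. Near the former,
\[ \kappa_q\circ\phi_1\circ g=\Lambda\circ g^j=\kappa_x\circ\phi_1, \]
and we take $h_x=\kappa_q^{-1}\circ\kappa_x$.

Equation~\eqref{eqn:germ} determines $h_x$ on a neighbourhood of $x$ in $X'$. Since $X'$ has no isolated points, these germs are compatible with each other, and with $f_1$ on $\theta(D)$. For small $t$, we have $C\subset G$, $C\cap D\subset\theta(D)$ and $(C\setminus D)\cap X'=\emptyset$. So the germs $h_x$, together with $f_1$ near $C\cap D$ and $f$ near $C\setminus D$, define an open meromorphic function $h$ near $C\cup(X'\cap\overline G)$.

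\smallskip
\emph{Step 5: Conclusion.} Apply Lemma~\ref{lem:extend} to $h$, $G$, $C$ and the sets $\phi_1(K_n\setminus E_n)$. We obtain $\theta^*$ and a meromorphic function $f^*$ on $\theta^*(G)$. Since $\theta^*$ is conformal near $X'\cup\{\infty\}$, the map $\phi^*=\theta^*\circ\phi_1$ still satisfies \ref{R1}--\ref{R3} with the set $S'$. Furthermore, $f^*\circ\phi^*=\phi^*\circ g$ on $(\phi^*)^{-1}(\theta^*(G))=\phi^{-1}(D')$.

Fix discs $D^-\Subset D^+\Subset D'$, centred at $0$ and independent of $t$, such that $D^-$ contains the compact set $C\cup\overline{D(0,r)}\cup\phi(S'\setminus E)$. Choose first $t$, and then the error in Lemma~\ref{lem:extend}, sufficiently small. Then the required estimates hold, $\phi^*(S'\setminus E)\subset D^-$, and $\overline{D^+}\subset\theta^*(G)$. Let $D^*$ be a concentric disc between $D^-$ and $D^+$ whose boundary avoids $\phi^*(Z)$. We have
\[ S'\setminus E\subset(\phi^*)^{-1}(D^*)\subset\phi^{-1}(D') \]
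and $g(S'\setminus E)\subset S'$, so $S(\phi^*,D^*)=S'$. Hence $(\phi^*,D^*,f^*)$ is a partial realisation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
List the points of $Z_0\setminus\bigcup_jE^j$ as $\zeta_0,\zeta_1,\dots$, allowing repetitions. Starting with $(\Lambda,\DD,\id)$, we construct partial realisations $(\phi^{(k)},D_k,f_k)$ with $D_k\supset\overline{D(0,k)}$, along with compact sets $C_k\subset D_{k+1}$ and numbers $\eps_k>0$.

Suppose that the $k$-th partial realisation is given, and write $X=\phi^{(k)}(K\setminus E)$. Let $\zeta\in\{\zeta_0,\dots,\zeta_k\}$, and let $j\geq0$ be minimal such that $y=\phi^{(k)}(g^j(\zeta))\notin D_k$. By \ref{R4}, $y=f_k^j(\phi^{(k)}(\zeta))$ and $y\notin\overline{D_k}$. Since $\partial V_n=\partial K_n$, condition \ref{R2} shows that $y\in\partial X$. As $f_k^j$ is open, there is a point $w$ within $2^{-k}$ of $\phi^{(k)}(\zeta)$ such that
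\[ w,f_k(w),\dots,f_k^{j-1}(w)\in D_k\qquad\text{and}\qquad p=f_k^j(w)\in\Cx\setminus(X\cup\overline{D_k}). \]
Around the finitely many points $p$ obtained in this way, choose disjoint closed discs avoiding $X\cup\overline{D_k}$. Extend $f_k$ by $1/(z-p)$ near each of them.

Let $C_k$ be the union of these discs with a closed disc in $D_k$ whose interior contains $\overline{D(0,k)}$, the above finite orbits in $D_k$ and, if $k\geq1$, the set $C_{k-1}$. By Hurwitz's theorem, there is $\eps_k>0$ such that every meromorphic function within spherical distance $2\eps_k$ of $f_k$ on $C_k$ is non-constant, has a pole in each of the added discs, and has a pole or an iterated preimage of a pole within $2^{1-k}$ of $\phi^{(k)}(\zeta_i)$ for each $i\leq k$. We also require $\eps_0<1/2$ and $\eps_k\leq\eps_{k-1}/2$. Proposition~\ref{prop:step}, with $C=C_k$, $\eps=\eps_k$ and $r=k+1$, gives the next partial realisation.

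The functions $f_k$ converge locally uniformly to a meromorphic function $f$ that is within $2\eps_k$ of $f_k$ on $C_k$. It has infinitely many poles, so it is transcendental. The maps $\phi^{(k)}$ converge uniformly to a continuous map $\phi\colon K\to\Chat$ with $\phi=\infty$ on $E$. On $K\setminus E$, we have $|\phi-\Lambda|<1$ and $f\circ\phi=\phi\circ g$.

On $V_n$, the map $\phi$ is a limit of conformal maps. It is non-constant because $\Lambda(V_n)$ has diameter greater than $2$, so it is conformal. The domain $U_n=\phi(V_n)$ lies in $\{|z|>n\}$, and $f(U_n)\subset U_{n+1}$. Hence $U_n\subset F(f)$.

Each point of $\phi(Z_0)$ is $\infty$, is eventually mapped to $\infty$, or is a limit of points that are. By density, $\phi(\partial V_n)\subset J(f)\cup\{\infty\}$. It follows that $U_n$ is a component of $F(f)$, with boundary $\phi(\partial V_n)$ in $\Chat$. As $U_n\to\infty$, these components are wandering. The maps $\phi_n=\phi|_{K_n}$ are as required.
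\end{proof}

\section{Finitely connected orbits}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Assume \ref{item:polar}. After M\"obius changes of coordinates, $E_n=\Sing(g_n)$ lies on $\partial\DD$. Near a regular boundary point, $g_n$ maps one side of a circle into one side of a circle, so the point is not critical. Theorem~\ref{thm:real} applies. The boundary $\phi_n(\partial V_n)$ of $U_n$ is a finite union of curves, and hence locally connected.

Now assume \ref{item:realised}. Let $\Gamma$ be a boundary circle of $V_n$. It corresponds to a non-degenerate component of $\Chat\setminus U_n$, whose complement $\Omega\supset U_n$ is simply connected and has locally connected boundary. A Riemann map $\pi\colon\DD\to\Omega$ extends continuously to $\cDD$ \cite[Theorem~2.1]{Pom92}, and $\pi^{-1}\circ\phi_n$ extends conformally across $\Gamma$ by reflection. So $\phi_n$ extends continuously to $\overline{V_n}$. At most one component of $\partial U_n$ contains $\infty$. Thus the compact set $\phi_n^{-1}(\infty)$ lies on one circle, and it has capacity zero by Beurling's theorem.

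Let $\zeta\in\partial V_n$ with $\phi_n(\zeta)\neq\infty$. Then $f$ is continuous at $\phi_n(\zeta)\in J(f)$, and its value there is not in $U_{n+1}$. So $g_n(z)\to\partial V_{n+1}$ as $z\to\zeta$, and the same holds at nearby boundary points. By connectedness, only one circle of $\partial V_{n+1}$ is approached near $\zeta$, and the reflection principle shows that $\zeta$ is regular. Hence $\Sing(g_n)\subset\phi_n^{-1}(\infty)$.
\end{proof}

The next result makes no assumption on the boundaries.

\begin{prop}[Doubly connected orbits]\label{prop:annuli}
Let $U$ be a wandering domain with $c(U_n)=2$ for all $n\geq N$. For these $n$, the map $f\colon U_n\to U_{n+1}$ acts on fundamental groups as multiplication by a non-zero integer $d_n$, and
\begin{equation}\label{eqn:sinh}
|d_n|\sinh\delta_{n+1}(z)\leq\sinh\delta_n(z)\qquad\text{for all }z\in U.
\end{equation}
If $U$ is contracting, then $\delta_n(z)\to0$.
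\end{prop}
\begin{proof}
One boundary component of $U_n$ does not contain $\infty$. Represent $f\colon U_n\to U_{n+1}$ as $g\colon A_M\to A_{M'}$, with this component corresponding to $\partial\DD$. As $f$ is continuous on this component and maps it outside $U_{n+1}$, we have $g(w)\to\partial A_{M'}$ as $|w|\to1$. By connectedness only one circle is approached, and we may assume that $|g(w)|\to1$. The mean of $\log|g|$ on $\{|w|=r\}$ is $d_n\log r$ plus a constant. It is negative and tends to $0$ as $r\to1$. So $d_n\neq0$.

Consider a hyperbolic annulus whose core geodesic has length $\ell$, and a point at distance $a$ from the core. The shortest loop through this point with winding number $d\neq0$ has length $L_d$, where
\[ \sinh(L_d/2)=\cosh a\,\sinh(|d|\ell/2)\geq|d|\sinh(L_1/2). \]
The shortest non-contractible loop through $f^n(z)$ has length $2\delta_n(z)$. Its image has winding number $\pm d_n$, and is no longer, by the Schwarz--Pick theorem. This proves \eqref{eqn:sinh}.

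Finally, fix a smooth non-contractible loop $\gamma\subset U_N$ through $f^N(z)$. All loops $f^k\circ\gamma$ are non-contractible. If $U$ is contracting, then the hyperbolic derivative of $f^k$ tends to zero at every point of $\gamma$, and is at most $1$. So the length of $f^k\circ\gamma$ tends to zero.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
As $U_n$ is a component of $f^{-1}(U_{n+1})$, condition \ref{item:RH} follows from Theorem~\ref{thm:bolsch}. Condition \ref{item:table} is Theorem~\ref{thm:FR} with two entries removed. Type (1b) cannot have eventual connectivity $1$, since then $\delta_n=\infty$ for large $n$. Type (1a) cannot have eventual connectivity $2$, by Proposition~\ref{prop:annuli}.
\end{proof}

\section{Examples}\label{sec:ex}

Call a holomorphic map between circle domains \emph{admissible} if its singular set is a finite subset of $\partial\DD$. Proper maps are admissible, with no singular points. The universal covering from $\DD$ onto an annulus is admissible, with two. We write $\|\Deriv g\|$ for the hyperbolic derivative between the stated domains.

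\begin{lemma}[Maps of infinite degree between annuli]\label{lem:annulusmaps}
Let $M>0$ and $z_0\in A_M$.
\begin{enumerate}[(a)]
\item\label{item:near} For every integer $d\geq1$ and every $\eps>0$, there is an admissible map $g\colon A_M\to A_{M'}$ of winding number $d$, with $M'<dM+\eps$ and $1-\eps<\|\Deriv g(z_0)\|<1$.
\item\label{item:far} If $|z_0|\geq e^{-M/2}$, there is an admissible map $g\colon A_M\to A_{2M}$ with $\|\Deriv g(z_0)\|<3/4$ and $|g(z_0)|\geq e^{-M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\subset\partial\DD$ be a finite union of disjoint closed arcs of total length $2\pi t$, where $0<t<1$. Put $M'=dM/(1-t)$. Let $u$ be the bounded harmonic function on $A_M$ with boundary values $-M'$ on $I$ and on the inner circle, and $0$ on $\partial\DD\setminus I$.

The mean of $u$ on $\{|z|=r\}$ is an affine function of $\log r$, with slope $(1-t)M'/M=d$. So $u-d\log|z|$ has a single-valued harmonic conjugate, and $u=\log|g|$ for a holomorphic map $g\colon A_M\to A_{M'}$ of winding number $d$. By reflection, its singular points are exactly the endpoints of the arcs. In particular, $g$ is admissible. It is not a covering, since coverings between round annuli are monomials. Thus $\|\Deriv g\|<1$ everywhere.

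For \ref{item:near}, let $I$ be a single arc and let $t\to0$. Then $M'\to dM$ and, after rotations, $g(z)\to z^d$ locally uniformly. The hyperbolic density of $A_M$ is
\[ \frac{\pi}{M|z|\sin(\pi s)},\qquad\text{where }|z|=e^{-sM}, \]
which is continuous in $z$ and $M$. So $\|\Deriv g(z_0)\|\to1$.

For \ref{item:far}, take $d=1$ and $I=\{\zeta\in\partial\DD\colon\operatorname{Im}\zeta^k\geq0\}$, so that $t=1/2$ and $M'=2M$. As $k\to\infty$, the indicator function of $I$ tends weakly to $1/2$. Hence $u\to\log|z|-M$ and, after rotations, $g(z)\to e^{-M}z$. With $|z_0|=e^{-sM}$ and $s\leq1/2$, we get
\[ \|\Deriv g(z_0)\|\to\frac{\sin(\pi s)}{2\sin(\pi(1+s)/2)}=\sin\frac{\pi s}2\leq\frac1{\sqrt2}<\frac34. \]
Fix a large $k$. If $|g(z_0)|<e^{-M}$, replace $g$ by $e^{-2M}/g$.
\end{proof}

For $R>1$, the Joukowski map $z+1/z$ takes $\{1/R<|z|<R\}$ properly onto the inside of an ellipse, and has a critical point at $1$. So for each $M$ there is a proper map $P_M\colon A_M\to\DD$ of degree two with a critical point at $e^{-M/2}$.

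\begin{lemma}[Extending a model backwards]\label{lem:back}
Let $V'$ be a circle domain of connectivity $c'$, and let $c$ be a positive integer. If $c'\geq3$, assume that $d(c'-2)+2\leq c\leq dc'$ for some integer $d\geq1$. Then there are a circle domain $V$ of connectivity $c$ and an admissible map $V\to V'$.
\end{lemma}
\begin{proof}
If $c=1$, then $c'\leq2$ and we use a universal covering. Suppose next that $c,c'\geq2$. Then we can write
\[ c=d(c'-2)+2+a+b\qquad\text{with }0\leq a,b\leq d-1; \]
if $c'=2$, take $d=c$. The rational map
\[ R(z)=z^{d-a}\,\frac{2z^a+1}{z^b+2} \]
has degree $d$, with $a+1$ distinct zeros and $b+1$ distinct poles in $\Chat$. Let $W$ be the complement of $c'$ small closed discs, around $0$, $\infty$ and $c'-2$ other points that are not critical values. Then $R^{-1}(W)$ is the complement of $c$ disjoint closed Jordan discs.

Take a quasiconformal map $\omega\colon W\to V'$, and pull back the complex structure of $V'$ by $\omega\circ R$. This makes $R^{-1}(W)$ isomorphic to a circle domain $V$ of connectivity $c$, and $\omega\circ R$ a proper holomorphic map $V\to V'$. Finally, if $c\geq2$ and $c'=1$, construct a proper map onto $A_1$ in this way and follow it by $P_1$.
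\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $\tau$ and $(c_n)$ satisfy \ref{item:RH} and \ref{item:table}. By \ref{item:RH}, the sequence $\max(c_n,2)$ is non-increasing. So $(c_n)$ is identically $\infty$, or has a finite eventual value, or eventually lies in $\{1,2\}$ and takes both values infinitely often.

In the last two cases, we first construct admissible maps $g_n\colon V_n\to V_{n+1}$, with $c(V_n)=c_n$, for $n\geq N$ and some large $N\geq1$. We also choose an orbit $z_n\in V_n$. The type depends only on the tail of the sequence and is invariant under conformal conjugacy, so it can be read off from this orbit.

\smallskip
\emph{Finite eventual connectivity.} For type (4), use identity maps on a circle domain of the required connectivity. For types (1a) and (2) with eventual connectivity $1$, use $g_n(z)=z(z+a_n)/(1+a_nz)$ on $\DD$ and $z_n=0$. Then $\lambda_n=a_n$, and we take $a_n=1/2$ or $a_n=1-2^{-n}$, respectively.

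For eventual connectivity $2$, we use annuli $V_n=A_{M_n}$, starting with $M_N=1$ and $z_N=e^{-1/2}$. The maps are chosen recursively, with $z_{n+1}=g_n(z_n)$.
\begin{itemize}
\item For type (1b), use Lemma~\ref{lem:annulusmaps}\ref{item:far} at every step. Then $\lambda_n<3/4$, so any realisation is contracting. It is essentially thin by Proposition~\ref{prop:annuli}.
\item For type (2), use Lemma~\ref{lem:annulusmaps}\ref{item:near} with $d=1$ and $\eps=2^{-n}$. Then $0<1-\lambda_n<2^{-n}$. The $M_n$ are bounded, so $\delta_n\geq\pi^2/M_n$ is bounded away from zero.
\item For type (3), do the same with $d=2$. Now $\delta_n\to0$ by \eqref{eqn:sinh}.
\item For type (6), use $g_n(z)=z^2$.
\end{itemize}

\smallskip
\emph{No eventual connectivity.} As in \cite{Fer22,HWZ22}, we alternate between discs and annuli. Choose $N$ with $c_N=1$, and let $V_n=\DD$ whenever $c_n=1$ and $n\geq N$. For the $i$-th maximal run of indices $n>N$ with $c_n=2$, choose an annulus $A_{M_i}$ and a point $w_i\in A_{M_i}$. Enter the run by a universal covering $\DD\to A_{M_i}$ that sends the current point of the orbit to $w_i$, and leave it by $P_{M_i}$. Use identity maps at all other steps. Then $\lambda_n=1$ except at the end of a run, where $\lambda_n=\|\Deriv P_{M_i}(w_i)\|<1$.
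\begin{itemize}
\item For type (1a), take $M_i=1$ and the critical point $w_i=e^{-1/2}$. Then $\lambda_n=0$ infinitely often, and $\delta_n\geq\pi^2$ throughout.
\item For type (1b), take $M_i=i$ and $w_i=e^{-i/2}$. Again $\lambda_n=0$ infinitely often, but $\delta_n=\pi^2/i$ during the $i$-th run.
\item For type (2), take $M_i=1$, so that $\delta_n\geq\pi^2$. As $P_1$ is conformal near each boundary point, $\|\Deriv P_1(w)\|\to1$ as $|w|\to1$. Choose $w_i$ with $\|\Deriv P_1(w_i)\|>1-2^{-i}$.
\end{itemize}

\smallskip
\emph{The initial segment.} By Lemma~\ref{lem:back}, each of these models extends backwards to the least index $k$ with $c_k<\infty$. Suppose that $k>0$. If $c_k\geq2$, apply an automorphism of $\DD$ so that $0\in V_k$, and set
\[ g_{k-1}(z)=\exp\frac{z+1}{z-1},\qquad V_{k-1}=\{z\in\DD\colon g_{k-1}(z)\in V_k\},\qquad E_{k-1}=\{1\}. \]
The map $g_{k-1}$ is a universal covering of $\DD\setminus\{0\}$ by $\DD$. So $V_{k-1}$ is obtained from $\DD$ by removing infinitely many disjoint closed analytic Jordan discs that accumulate only at $1$. If $c_k=1$, carry out this construction over a doubly connected circle domain, and compose with a proper map from that domain onto $\DD$. For $n<k-1$, put $V_n=V_{k-1}$, $g_n=\id$ and $E_n=\emptyset$.

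In every case, Theorem~\ref{thm:real} applies and gives a wandering domain of type $\tau$ with $c(U_n)=c_n$ for all $n$.

\smallskip
\emph{Infinite connectivity.} By the necessity of \ref{item:RH}, a domain of eventual connectivity $\infty$ has $c(U_n)=\infty$ for all $n$. So we need just one such domain of each type other than (6). For types (2) and (5), see \cite[Theorem~1.2]{Fer24} and \cite[Theorem~1.6]{FR24}. Type (3) is provided by Baker's infinitely connected wandering domains of entire functions; see \cite[Section~7]{FR24}. For type (4), apply Theorem~\ref{thm:real} to identity maps on the domain $V_{k-1}$ above.

For types (1a) and (1b), we use a classical approximation argument. Let $0<r_n\leq1/2$ and $w_n=10n+r_n$, and put
\[ Y_n=\{z\colon r_n^2\leq|z-10n|\leq1\},\qquad Y=\overline{D(-10,1)}\cup\bigcup_{n\geq0}\bigl(\{10n\}\cup\partial D(10n,2)\bigr). \]
Given small $\eps_n>0$, repeated use of Runge's theorem (see \cite[Lemma~6.1]{BKL90}) gives a meromorphic function $f$ with $|f+10|<1/2$ on $Y$ and $|f-w_{n+1}|<\eps_n$ on $Y_n$. It has no limit at $\infty$, so it is transcendental. The set $Y$ lies in an attracting basin, while the iterates tend to $\infty$ uniformly on $Y_n$. Hence there are wandering domains with
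\[ \intr Y_n\subset U_n\subset D(10n,2)\setminus\{10n\}. \]
These inclusions bound the hyperbolic densities near $w_n$ above and below, independently of $f$. So Cauchy's estimate gives $\lambda_n(w_0)\leq1/2$ for all $n$, if the $\eps_n$ are small enough.

The $U_n$ are bounded and multiply connected, so the maps $f\colon U_n\to U_{n+1}$ are proper and $c(U_n)$ is non-increasing. A proper map between annuli is a covering, so the eventual connectivity is not $2$. By Theorem~\ref{thm:FR}, it is $\infty$. If $r_n=1/2$ for all $n$, then $D(f^n(w_0),1/5)\subset U_n\subset D(10n,2)$, and $U_0$ is essentially thick. If $r_n\to0$, then the circle about $10n$ through $f^n(w_0)$ is non-contractible in $U_n$, and its hyperbolic length in $\intr Y_n$ tends to zero. So $U_0$ is essentially thin.
\end{proof}

\begin{thebibliography}{BEFRS22}

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

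\bibitem[BKL90]{BKL90} I. N. Baker, J. Kotus and Y. L\"u, \emph{Iterates of meromorphic functions II: Examples of wandering domains}, J. London Math. Soc. \textbf{42} (1990), 267--278.

\bibitem[BEFRS22]{BEFRS22} A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, \emph{Classifying simply connected wandering domains}, Math. Ann. \textbf{383} (2022), 1127--1178.

\bibitem[BT21]{BT21} L. Boc Thaler, \emph{On the geometry of simply connected wandering domains}, Bull. London Math. Soc. \textbf{53} (2021), 1663--1673.

\bibitem[Bol99]{Bol99} A. Bolsch, \emph{Periodic Fatou components of meromorphic functions}, Bull. London Math. Soc. \textbf{31} (1999), 543--555.

\bibitem[EMR26]{EMR26} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, \emph{Wandering dynamics of transcendental functions}, arXiv:2602.09952.

\bibitem[ERS20]{ERS20} V. Evdoridou, L. Rempe and D. J. Sixsmith, \emph{Fatou's associates}, Arnold Math. J. \textbf{6} (2020), 459--493.

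\bibitem[Fer22]{Fer22} G. R. Ferreira, \emph{Multiply connected wandering domains of meromorphic functions: internal dynamics and connectivity}, J. London Math. Soc. \textbf{106} (2022); arXiv:2108.09171.

\bibitem[Fer24]{Fer24} G. R. Ferreira, \emph{Multiply connected wandering domains of meromorphic functions: the pursuit of uniform internal dynamics}, Ergodic Theory Dynam. Systems \textbf{44} (2024); arXiv:2111.05007.

\bibitem[FR24]{FR24} G. R. Ferreira and L. Rempe, \emph{Classifying multiply connected wandering domains}, arXiv:2405.12165 (2024, revised 2026).

\bibitem[HWZ22]{HWZ22} J. Huang, C. Wu and J.-H. Zheng, \emph{Connectivity of Fatou components of meromorphic functions}, arXiv:2211.14258.

\bibitem[KS08]{KS08} M. Kisaka and M. Shishikura, \emph{On multiply connected wandering domains of entire functions}, in: Transcendental dynamics and complex analysis, Cambridge University Press, 2008, 217--250.

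\bibitem[MRW22]{MRW22} D. Mart\'i-Pete, L. Rempe and J. Waterman, \emph{Bounded Fatou and Julia components of meromorphic functions}, arXiv:2204.11781.

\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Ran95]{Ran95} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[RS08]{RS08} P. J. Rippon and G. M. Stallard, \emph{On multiply connected wandering domains of meromorphic functions}, J. London Math. Soc. \textbf{77} (2008), 405--423.

\bibitem[Shi87]{Shi87} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 1--29.

\bibitem[U\v{c}a26]{Uca26} B. U\v{c}akar, \emph{On the geometry of unbounded wandering domains}, arXiv:2606.23842.

\end{thebibliography}
\end{document}
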